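\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\BGr}{I_2Gr}
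\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title{Schubert classes and a Chevalley formula\\ for all bisymplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\BGr(k,2n)$ be the variety of $k$-dimensional subspaces of $\CC^{2n}$ on which a general pencil of skew-symmetric forms vanishes. For $k=2$, Benedetti proved an equivariant Chevalley formula which determines its Schubert classes inductively. For every $k$ and $n$, we give a closed formula for the restriction of any equivariant Schubert class to any fixed point, and a Chevalley formula whose terms are explicit effective classes with multiplicities $1$ and $2$. We also compute the quantum correction to the Chevalley formula. The proofs use spaces of rational curves of isotropic flags. Finally, we show that two features of the case of planes fail for $k=3$: positivity in the Schubert basis, and the characterization of Schubert classes by support and smooth fixed points.
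\end{abstract}

\section{Introduction}

Schubert calculus on a homogeneous space relies on the fact that the boundary of a Schubert cell is a union of smaller cells. On a smooth projective variety on which a torus acts with finitely many fixed points, the closures of the Bia{\l}ynicki-Birula cells \cite{BB} still give a basis of the cohomology, but the boundary of a cell may meet cells of larger dimension. The classes of the closures are then hard to identify, even when the equivariant cohomology ring is described by \cite{GKM}. Regular semisimple Hessenberg varieties are a well-known instance (see \cite{CHL}).

The bisymplectic Grassmannians $\BGr(k,2n)$ are another one. They are Fano varieties with an action of $\SL(2)^n$. For $k=1$ one gets $\PP^{2n-1}$, and for $k=n$ one gets $(\PP^1)^n$ by a theorem of Kuznetsov \cite{Kuz}. Benedetti \cite{Ben} described their fixed points, invariant curves and Betti numbers. For $k=2$ he also characterized the Schubert classes and proved an equivariant Chevalley formula, and he left the general case open. His arguments use that, for planes, a Schubert variety meets no cell of larger dimension, and meets another cell of the same dimension only in middle dimension. More recently the odd-dimensional analogues have been studied in \cite{Kuz26}, and their Betti numbers computed in \cite{FK}. We know of no earlier determination of the Schubert classes for $3\le k\le n-1$.

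In this paper we treat all values of $k$. We enlarge the set of Schubert classes $f_I$ to a family of effective classes $f_\gamma$. They are indexed by combinatorial \emph{types} $\gamma$, on which there are two elementary moves $\gamma\dn i$ and $\gamma\up i$. Three simple relations determine this family (Theorem \ref{thmrelations}). We solve them, and obtain each localization $f_I(J)$ as a coefficient of an explicit polynomial over $\ZZ$ (Theorems \ref{thmclosed} and \ref{thmSchubert}). We then prove a Chevalley formula (Theorem \ref{thmChev}): the product of $f_I$ with the hyperplane class is a sum over the moves, with multiplicities $0,1,2$ which are read off from $I$. The quantum product has exactly one more term, which we compute (Theorem \ref{thmquantum}).

The terms of our Chevalley formula need not be Schubert classes. Its coefficients in the Schubert basis, and more generally all the structure constants, are given by explicit alternating sums (Corollary \ref{corconstants}); we do not have a cancellation-free form of these sums. Signs cannot be avoided, since a coefficient $-1$ already occurs in the ordinary cohomology of $\BGr(3,8)$. Moreover the equivariant coefficients have unbounded degree (Proposition \ref{propneg}), and the uniqueness theorem of \cite{Ben} does not extend to $\BGr(3,10)$ (Proposition \ref{propnonunique}).

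The main idea is to regard the pencil as a single symplectic form over the function field of $\PP^1$, and to extend a subspace $U\in\BGr(k,2n)$ to an isotropic flag which moves with the point of $\PP^1$. Several of our tools are classical. We compactify spaces of flags by Pl\"ucker coordinates, following Drinfeld (see \cite{FM}), and we obtain relations from divisors of eigenfunctions and from divided differences, as in \cite{Brion}. The three-term recurrence which solves these relations is that of the Toda lattice, whose role in the quantum cohomology of flag manifolds is due to Givental and Kim \cite{GK,Kim} (see also \cite{CF}). For the quantum correction we adapt the kernel argument of Buch \cite{Buch}.

Section \ref{secgeom} fixes the notation and contains the geometry of the spaces of flags. Section \ref{seccohom} contains the results on cohomology, and ends with examples.

\section{Bisymplectic Grassmannians}\label{secgeom}

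Since $\BGr(n,2n)\cong(\PP^1)^n$, we assume $1\le k<n$, and we put $m=n-k$. Let $V=K_1\oplus\dots\oplus K_n$ with $K_i=\langle v_i,v_{-i}\rangle$, and let $(x_a)$ be the basis dual to $(v_a)$. A general pencil has the normal form (see \cite[Section 2.1]{Ben})
\[
\omega_1=\sum_{i=1}^n x_i\wedge x_{-i},\qquad \omega_2=\sum_{i=1}^n\lambda_i\,x_i\wedge x_{-i},
\]
with distinct $\lambda_i\in\CC$. We denote by $X=\BGr(k,V)\subset\Gr(k,V)$ the variety of subspaces on which both forms vanish, and by $\cU$ its tautological bundle. It is smooth of dimension $k(2m+1)$, and $K_X=\cO(-2m-2)$.

\subsection{The torus action}

Let $T\subset\prod_i\SL(K_i)$ be the diagonal torus and let $\epsilon_a$ be the weight of $v_a$, so that $\epsilon_{-a}=-\epsilon_a$. The fixed points of $X$ are the spaces $p_I=\langle v_a: a\in I\rangle$, where $I\subset\{\pm1,\dots,\pm n\}$ is \emph{admissible}: it has $k$ elements and $I\cap(-I)=\emptyset$. We call \emph{gaps} of $I$ the $m$ positive integers $g_1>\dots>g_m$ in $\{1,\dots,n\}\setminus(I\cup -I)$.

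A point $U$ of the standard chart of $\Gr(k,V)$ around $p_I$ has a unique basis
\[
u_a=v_a+\sum_{b\notin I}\xi_{ab}v_b\qquad(a\in I).
\]
As the $\lambda_i$ are distinct, the equations $\omega_1(u_a,u_{a'})=\omega_2(u_a,u_{a'})=0$ can be solved for $\xi_{a,-a'}$ and $\xi_{a',-a}$. So $X$ meets the chart in an affine space. Its coordinates are the $\xi_{ab}$ such that $b=-a$ or $|b|$ is a gap; we call these pairs $(a,b)$ \emph{free}. The corresponding tangent weights are $\epsilon_b-\epsilon_a$.

The \emph{Schubert cell} $C_I$ is the set of points which tend to $p_I$ under $v_a\mapsto t^av_a$, $t\to\infty$. It is the intersection of $X$ with a Schubert cell of $\Gr(k,V)$, and it is defined in the chart by $\xi_{ab}=0$ for the free pairs with $b>a$. Its closure is the \emph{Schubert variety} $\sigma_I$, and the classes $f_I=[\sigma_I]$ form a basis of $\HH_T^*(X)$ over $\ZZ[\epsilon]=\ZZ[\epsilon_1,\dots,\epsilon_n]$.

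A class $\alpha\in\HH^*_T(X)$ is determined by its restrictions $\alpha(J)\in\ZZ[\epsilon]$ to the points $p_J$. Order the admissible subsets by comparing their sorted elements one by one. Then
\begin{equation}\label{eqtriangular}
f_I(J)=0\ \text{ unless } J\le I,\qquad f_I(I)=\prod_{(a,b)\text{ free},\ b>a}(\epsilon_b-\epsilon_a).
\end{equation}
The hyperplane class is $h=c_1^T(\cU^*)$, with $h(J)=-\sum_{a\in J}\epsilon_a$. Thus $h-h(I)$ is the class written $f_H-f_H(I)$ in \cite{Ben}.

The Weyl reflection $\theta_i$ of $\SL(K_i)$ exchanges $i$ with $-i$, and $\epsilon_i$ with $-\epsilon_i$. It acts on classes by $(\theta_i\alpha)(J)=\theta_i(\alpha(\theta_iJ))$. We put $\partial_i=(1-\theta_i)/(2\epsilon_i)$.

\subsection{Curves of isotropic flags}

Let $z$ be an affine coordinate on $\PP^1$, on which $T$ acts trivially. The pencil defines a form
\[
\omega=z\omega_1-\omega_2=\sum_i(z-\lambda_i)\,x_i\wedge x_{-i}
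\]
on $V\otimes\cO_{\PP^1}$ with values in $\cO(1)$. It degenerates only at the points $\lambda_i$, where its kernel is $K_i$. We write $W|_\lambda$ for the fibre at $\lambda$ of a bundle $W$.

\begin{definition}
A type is a pair $\gamma=(\ell,c)$, where $\ell:\{1,\dots,n\}\to\{0,\dots,m+1\}$ and $c=(c_1,\dots,c_m)\in\ZZ^m$. We call $\ell(i)$ the level of $i$, and we put $c_0=0$ and
\[
\delta(\gamma)=\sum_i\ell(i)+2\sum_jc_j-\binom{m+1}2.
\]
There are two moves, each of which lowers $\delta$ by one:
\begin{itemize}
\item if $\ell(i)\ge1$, the type $\gamma\dn i$ is obtained by lowering $\ell(i)$ by one;
\item if $\ell(i)=j$ with $1\le j\le m$, the type $\gamma\up i$ is obtained by raising $\ell(i)$ by one and lowering $c_j$ by one.
\end{itemize}
\end{definition}

\begin{definition}
Let $M(\gamma)$ be the scheme of flags of $\omega$-isotropic subbundles $W_0\subset\dots\subset W_m\subset V\otimes\cO_{\PP^1}$ such that $W_j$ has rank $k+j$ and degree $-c_j$, and
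\[
v_{-i}\in W_{\ell(i)}|_{\lambda_i}\qquad\text{whenever }\ell(i)\le m.
\]
\end{definition}

This scheme is empty if some $c_j$ is negative. Since $c_0=0$, we have $W_0=U\otimes\cO$ for some $U\in X$. This defines a $T$-equivariant morphism $\pi:M(\gamma)\to X$.

We also need a variant. For $S\subset\{1,\dots,n\}$, let $\cV_S\supset V\otimes\cO$ be the bundle in which $x_{-i}$ may have a simple pole at $\lambda_i$, for each $i\in S$. Let $\res_i$ be the corresponding residue. On $\cV_S$ the form $\omega$ is regular, and it is non-degenerate at $\lambda_i$ for $i\in S$. If $\ell(i)\ge1$, we define $M_i(\gamma)$ like $M(\gamma)$, with three changes:
\begin{itemize}
\item the $W_j$ are subbundles of $\cV_{\{i\}}$;
\item $\deg W_j=1-c_j$ for $j\ge\ell(i)$;
\item the condition at $\lambda_i$ is replaced by $\res_i(W_{\ell(i)-1})=0$.
\end{itemize}

\begin{lemma}\label{lemsmooth}
The schemes $M(\gamma)$ and $M_i(\gamma)$ are empty or smooth of pure dimension $\delta(\gamma)$.
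\end{lemma}

\begin{proof}
Let $S$ be empty or a singleton, according to the case. Our flags are sections of the scheme $\cF\to\PP^1$ of isotropic flags in the fibres of $\cV_S$.

Suppose that $i\notin S$. Then $W_m|_{\lambda_i}$ meets $K_i$, being isotropic of dimension $n$. It does not contain $K_i$: otherwise two local sections of $W_m$ with values $v_i$ and $v_{-i}$ would pair to $(z-\lambda_i)+O((z-\lambda_i)^2)\neq0$. Hence
\begin{equation}\label{eqline}
W_m|_{\lambda_i}\cap K_i\ \text{ is a line.}
\end{equation}
We remove from $\cF$ the flags over $\lambda_i$ with $W_m\supset K_i$. The differential $\Hom(W,V/W)\to\wedge^2W^*$ of the isotropy equations is onto when $W$ meets the kernel of the form in dimension at most one. So $\cF\to\PP^1$ is now smooth.

The condition at $\lambda_i$ defines a smooth subscheme $Y_i$ of the fibre of $\cF$. Indeed, if $i\notin S$ and $\ell(i)\le m$, the line \eqref{eqline} gives a map from this fibre to $\PP(K_i)$, which is smooth by $\SL(K_i)$-equivariance. We take the preimage of $[v_{-i}]$, and then impose $v_{-i}\in W_{\ell(i)}$ on flags inside $W_m$. So $Y_i$ has codimension $m+1-\ell(i)$, and this is trivially true also when $\ell(i)=m+1$. If $i\in S$, the fibre is a symplectic flag variety, and $Y_i$ is the zero locus of the section of $W_{\ell(i)-1}^*$ given by a non-zero linear form. All such forms are conjugate, so by Bertini's theorem $Y_i$ is smooth of codimension $k+\ell(i)-1$.

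Fix one of our sections. Let $\cT$ be the pullback of the relative tangent bundle, and let $\cT'\subset\cT$ be the subsheaf of vectors tangent to $Y_i$ at each $\lambda_i$. We claim that $\HH^1(\cT')=0$. Let $\mathfrak g$ be the sheaf of endomorphisms of $V\otimes\cO$ which preserve $\omega$ infinitesimally, and which preserve $\CC v_{-i}$ at $\lambda_i$ for every $i$. Each diagonal block contributes $\cO^2\oplus\cO(-1)$ to $\mathfrak g$. Each pair of off-diagonal blocks, indexed by $i<i'$, contributes the kernel of
\[
(z-\lambda_i,\ z-\lambda_{i'}):\cO^4\oplus\cO^4\to\cO(1)^4,
\]
which is $\cO(-1)^4$. So $\HH^1(\mathfrak g)=0$. Now $\mathfrak g$ preserves $\cV_S$ and the $Y_i$. The resulting map $\mathfrak g\to\cT'$ is generically onto, because the symplectic group is transitive on isotropic flags. The claim follows.

By the claim, $\HH^1(\cT)=0$ and the evaluation of sections at the $\lambda_i$ is transverse to $\prod Y_i$. So our scheme is smooth of dimension $\chi(\cT')$. The bundle $\cT$ is the kernel of a surjection from the tangent bundle to all flags onto $\wedge^2W_m^*(1)$. It has rank $n^2-\binom k2$ and degree $n\,\#S-\binom n2-2\sum_{j}\deg W_j$. Therefore
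\[
\chi(\cT)=(m+1)n-\binom{m+1}2+n\,\#S-2\sum_{j}\deg W_j.
\]
Subtracting the codimensions of the $Y_i$ gives $\delta(\gamma)$ in both cases.
\end{proof}

In particular the closed subschemes $M(\gamma\dn i)\subset M(\gamma)$, $M_{i'}(\gamma\dn i)\subset M_{i'}(\gamma)$ (for $i'\ne i$) and $M_i(\gamma\up i)\subset M_i(\gamma)$ are smooth divisors, possibly empty. Saturating a subbundle $W\subset V\otimes\cO$ in $\cV_{\{i\}}$ raises its degree by one if $v_{-i}\in W|_{\lambda_i}$, and leaves it unchanged otherwise. This gives an isomorphism
\begin{equation}\label{eqhecke}
M(\gamma)\setminus M(\gamma\dn i)\ \cong\ M_i(\gamma)\setminus M_i(\gamma\up i),
\end{equation}
whose inverse is intersection with $V\otimes\cO$. If $\ell(i)=m+1$, nothing is removed on the right. Hence $M(\gamma)$ and $M_i(\gamma)$ share a dense open subset.

\subsection{A compactification}

The Pl\"ucker sections $w_j$ of the $W_j$ embed $M=M(\gamma)$ as a locally closed subvariety of
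\[
\prod_{j=0}^m\PP\big(\HH^0(\wedge^{k+j}V\otimes\cO(c_j))\big).
\]
Let $\overline M$ be its closure. The first projection extends $\pi$ to $\overline M$. Let $L_j$ be the tautological line bundle of the $j$-th factor, and put $\mathsf y_j=c_1^T(L_j)-c_1^T(L_{j-1})$. Notice that $c_1^T(L_0)=-h$.

\begin{definition}
The class of the type $\gamma$ is $f_\gamma=\pi_*[\overline M]\in\HH_T^*(X)$. It is the class of an effective cycle of dimension $\delta(\gamma)$, possibly zero.
\end{definition}

For $1\le\ell(i)\le m$ we embed $M_i=M_i(\gamma)$ in the same product, multiplying the Pl\"ucker section of $W_j$ by $z-\lambda_i$ when $j\ge\ell(i)$. This is compatible with \eqref{eqhecke}. So $M_i$ is locally closed and dense in $\overline M$, hence open. Therefore
\[
M^+=M\cup\bigcup_{1\le\ell(i)\le m}M_i
\]
is a smooth open subset of $\overline M$. Let $D_i^\dn$ and $D_i^\up$ be the closures in $M^+$ of $M(\gamma\dn i)$ and $M_i(\gamma\up i)$.

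\begin{lemma}\label{lemboundary}
We have $\dim\pi(\overline M\setminus M^+)\le\delta(\gamma)-2$.
\end{lemma}

\begin{proof}
A point $(w_j)\in\overline M$ satisfies $v_{-i}\wedge w_j(\lambda_i)=0$ for $j\ge\ell(i)$. Let $B_j\subset\PP^1$ be the divisor of zeros of $w_j$, and let $b=\sum\deg B_j$; we have $B_0=0$. Removing the zeros gives an isotropic flag of subbundles $W'_j$ of degrees $-c'_j=-c_j+\deg B_j$, with the same $U$.

Let $\ell'(i)$ be the least $j\ge\ell(i)$ such that $j=m+1$ or $v_{-i}\in W'_j|_{\lambda_i}$. Then $W'\in M(\gamma')$ for $\gamma'=(\ell',c')$, and only finitely many $\gamma'$ occur. For $\ell(i)\le j<\ell'(i)$ we must have $\lambda_i\in B_j$. Hence
\[
\delta(\gamma')=\delta(\gamma)-2b+\sum_i(\ell'(i)-\ell(i))\le\delta(\gamma)-b.
\]
If $b=0$, the point is in $M$. If $b>0$, then $\delta(\gamma')\le\delta(\gamma)-2$, unless $b=1$, $\gamma'=\gamma\up i$ and $B_{\ell(i)}=\lambda_i$ for some $i$. In this last case, either $W'$ lies in $M(\gamma'\dn i)$, which has dimension $\delta(\gamma)-2$, or \eqref{eqhecke} turns $W'$ into a point of $M_i(\gamma\up i)\subset M_i$ whose image is $(w_j)$.
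\end{proof}

Equivariant Chow groups satisfy excision and vanish above the dimension of the variety \cite{EG}. So by Lemma \ref{lemboundary} the map $\pi_*$ is well defined on equivariant divisor classes of $M^+$, and
\begin{equation}\label{eqpush}
\pi_*D_i^\dn=f_{\gamma\dn i},\qquad\pi_*D_i^\up=f_{\gamma\up i},\qquad\pi_*h=hf_\gamma,\qquad\pi_*\epsilon_i=\epsilon_if_\gamma.
\end{equation}
We now prove two linear relations on $M^+$.

\begin{lemma}\label{lemy}
If $\ell(i)=j$ with $1\le j\le m$, then $\mathsf y_j+\epsilon_i=D_i^\dn-D_i^\up$.
\end{lemma}

\begin{proof}
On $M$ we have $v_{-i}\in W_j|_{\lambda_i}$. So the equation
\[
v_{-i}\wedge w_{j-1}(\lambda_i)=\phi\,w_j(\lambda_i)
\]
defines an invariant rational section $\phi$ of $\Hom(\CC v_{-i}\otimes L_{j-1},L_j)$, a line bundle of class $\mathsf y_j+\epsilon_i$. On $M$, and on $M_{i'}$ for $i'\ne i$, this section is regular. Its zero scheme there is defined by $v_{-i}\in W_{j-1}|_{\lambda_i}$, and so equals $D_i^\dn$.

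On $M_i$ write locally $w_j=(z-\lambda_i)\,u\wedge w_{j-1}$, where $u$ generates $W_j/W_{j-1}$. Then $\phi^{-1}=\res_i(u)$, whose zero scheme is $M_i(\gamma\up i)$. All these zero schemes are reduced by Lemma \ref{lemsmooth}.
\end{proof}

\begin{lemma}\label{lemh}
Suppose that no index has level $m+1$, and put $e_j=\#\ell^{-1}(j)-c_j+c_{j-1}$. Then, with rational coefficients,
\[
h=\sum_{\ell(i)=0}\epsilon_i+\sum_{\ell(i)\ge1}(2D_i^\dn-\epsilon_i)-\sum_{j=1}^m(2e_j-1)\,\mathsf y_j .
\]
\end{lemma}

\begin{proof}
Let $\cV$ be the pullback of $\cV_{\{1,\dots,n\}}$ to $\PP^1\times M^+$. The form $\omega$ is everywhere non-degenerate on it. We enlarge the universal bundle $W_j$ to a bundle $\widetilde W_j\subset\cV$ as follows. For each $i$ with $\ell(i)\le j$, we adjoin $u/(z-\lambda_i)$, where $u$ is a local section of $W_j$ equal to $v_{-i}$ along $z=\lambda_i$. Over $M_i$ we omit this step at $\lambda_i$. These bundles glue by \eqref{eqhecke}. The bundle $\widetilde W_m$ is a Lagrangian subbundle of $\cV$, and
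\[
\det\widetilde W_j=\cO(d_j)\boxtimes L_j,\qquad d_j=\#\{i:\ell(i)\le j\}-c_j.
\]

The sheaf $\widetilde W_j/\widetilde W_{j-1}$ is invertible outside $Z_j=\bigsqcup_{\ell(i)=j}\{\lambda_i\}\times D_i^\dn$. Near a point of $Z_j$, choose a basis $u_1,\dots,u_r$ of $W_j$ which extends a basis of $W_{j-1}$, and such that $v_{-i}=u_1+\phi u_r$ along $z=\lambda_i$. Here $\phi$ is a local equation of $D_i^\dn$. The quotient is generated by $u_r$ and $u'=(u_1+\phi u_r)/(z-\lambda_i)$, with the single relation $(z-\lambda_i)u'=\phi u_r$. So $\widetilde W_j/\widetilde W_{j-1}$ is the ideal sheaf of $Z_j$, twisted by $\cO(e_j)\boxtimes(L_j\otimes L_{j-1}^{-1})$.

For a sheaf $\cE$ on $\PP^1\times M^+$, let $\kappa(\cE)$ be the push-forward of $\ch_2^T(\cE)$ to $M^+$. Then
\[
\kappa(\cV)=-\sum_i\epsilon_i,\qquad\kappa(\widetilde W_0)=-\sum_{\ell(i)=0}\epsilon_i,\qquad
\kappa(\widetilde W_j/\widetilde W_{j-1})=e_j\mathsf y_j-\sum_{\ell(i)=j}D_i^\dn.
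\]
The exact sequence $0\to\widetilde W_m\to\cV\to\widetilde W_m^*(1)\to0$ gives
\[
\kappa(\cV)=2\kappa(\widetilde W_m)-c_1^T(L_m)=2\kappa(\widetilde W_m)+h-\sum_j\mathsf y_j.
\]
Substituting the previous values proves the lemma.
\end{proof}

\section{Equivariant cohomology of bisymplectic Grassmannians}\label{seccohom}

We first compute all the classes $f_\gamma$. We then show that the Schubert classes are among them, and deduce the Chevalley formula.

\subsection{The classes of types are determined}

We call a type \emph{terminal} if no index has level $m+1$ and each of the levels $1,\dots,m$ is taken at most once.

\begin{theorem}\label{thmrelations}
The classes $f_\gamma$ vanish when some $c_j$ is negative, and they satisfy the following relations.
\begin{enumerate}
\item If $1\le\ell(i)=\ell(i')\le m$, then
\[
(\epsilon_i-\epsilon_{i'})f_\gamma=(f_{\gamma\dn i}-f_{\gamma\up i})-(f_{\gamma\dn i'}-f_{\gamma\up i'}).
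\]
\item If $\ell(i)=m+1$, then $f_\gamma=\partial_if_{\gamma\dn i}$.
\item Let $\gamma$ be terminal and let $J_0=\{-i:\ell(i)=0\}$. Then $f_\gamma=[p_{J_0}]$ if $\#J_0=k$ and $c=0$, and $f_\gamma=0$ otherwise.
\end{enumerate}
The polynomials $f_\gamma(J)$ are the only family with these properties.
\end{theorem}

\begin{proof}
Relation 1 follows from Lemma \ref{lemy} and \eqref{eqpush}.

If $\ell(i)=m+1$, then $\SL(K_i)$ acts on $M(\gamma)$. The line \eqref{eqline} defines an equivariant map to $\PP(K_i)$, whose fibre over $[v_{-i}]$ is $M(\gamma\dn i)$. So $M(\gamma)$ is dense in $\SL(K_i)\times_B\overline{M(\gamma\dn i)}$, where $B$ is the stabilizer of $[v_{-i}]$. On $\PP(K_i)$ we have $2\epsilon_i=[v_{-i}]-[v_i]$. Pulling this back and pushing it to $X$ gives relation 2.

If $\gamma$ is terminal, then $\#J_0\ge k$, and $U$ contains $v_a$ for all $a\in J_0$. So $M(\gamma)$ is empty if $\#J_0>k$. If $\#J_0=k$, it maps to $p_{J_0}$, and $\delta(\gamma)=2\sum c_j$. Thus $f_\gamma=0$ unless $c=0$. When $c=0$ the flag is constant and spanned by the $v_{-i}$, so $M(\gamma)$ is one reduced point.

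For a non-terminal type, relation 1 or 2 expresses a non-zero multiple of $f_\gamma(J)$ through types with smaller $\delta$. Since $\delta$ is bounded below when all $c_j\ge0$, uniqueness follows by induction.
\end{proof}

\subsection{A closed formula}

Let $A=\ZZ[\epsilon,y_1,\dots,y_m,q_1,\dots,q_m]$, and let $u,t$ be two more variables. The $q_j$ have degree $2$ and all the other variables have degree $1$. Define $\Psi_j(u)\in A[u]\oplus A[u]t$ by
\begin{equation}\label{eqtoda}
\Psi_{m+1}=1,\qquad\Psi_m=u-t,\qquad\Psi_{j-1}=(u+y_j)\Psi_j+q_j\Psi_{j+1}\quad(1\le j\le m).
\end{equation}
At $q=0$ we have $\Psi_j=(u-t)\prod_{r>j}(u+y_r)$ for $j\le m$. Fix an admissible subset $J$, with gaps $g_1>\dots>g_m$. The formula has three ingredients.

\medskip\noindent\emph{A bracket.} Put $\{a+bt,\,a'+b't\}=(-1)^m(a'b-ab')$. Write $\Psi_0(u)=E(u^2)+uO(u^2)$, and put $\chi(s)=\{O(s),E(s)\}$. Then
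\begin{equation}\label{eqchi}
\{\Psi_0(u),\Psi_0(-u)\}=2u\,\chi(u^2).
\end{equation}
At $q=0$ we have $\chi(s)=\prod_j(s-y_j^2)$. By homogeneity, $\chi\in A[s]$ is monic of degree $m$.

\medskip\noindent\emph{A linear form.} Let $R_J$ be the quotient of $A$ by the coefficients of $\chi(s)-\prod_j(s-\epsilon_{g_j}^2)$. Modulo $\epsilon$ and $q$ these are, up to sign, the elementary symmetric functions of the $y_j^2$, which form a regular sequence. So $R_J$ is free over $\ZZ[\epsilon,q]$, with basis the monomials $\prod_j(-y_j)^{\alpha_j}$, $0\le\alpha_j\le2(m-j)+1$. For $G\in A$, let $\langle G\rangle_J\in\ZZ[\epsilon,q]$ be the coefficient of the top monomial, which has degree $m^2$, in the image of $G$.

\medskip\noindent\emph{A determinant.} Identify $A[s]\oplus A[s]t$ with $A[t]$ by $s=t^2$. Then $O(s)$ and $E(s)$ have degrees $m$ and $m+1$ in $t$, with leading coefficients $\pm1$. Hence
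\[
N=A[t]\big/\big(A[s]\,O(s)+A[s]\,E(s)\big)
\]
is a free $A$-module with basis $1,t,\dots,t^{m-1}$. Let $\Delta_J(\ell)\in A$ be the determinant, in this basis, of the $m$ elements
\[
\Psi_{\ell(g_j)}(\epsilon_{g_j})\prod_{r<j}(\epsilon_{g_r}^2-s),\qquad j=1,\dots,m.
\]

\begin{lemma}\label{lemdetzero}
If a gap of $J$ has level $0$, then $\Delta_J(\ell)$ vanishes in $R_J$.
\end{lemma}

\begin{proof}
By freeness we may work over $R'=R_J\otimes_{\ZZ[\epsilon]}\QQ(\epsilon)$. The $R'[s]$-module $N\otimes_AR'$ is presented by a $2\times2$ matrix with determinant $\pm\prod_j(s-\epsilon_{g_j}^2)$. So it is the direct sum of $m$ eigenmodules of $s$. Each of them is projective over $R'$ and has non-zero fibres, hence has rank one.

If $\ell(g_j)=0$, then $\Psi_0(\epsilon_{g_j})\equiv E(s)+\epsilon_{g_j}O(s)$ modulo $s-\epsilon_{g_j}^2$, so its $j$-th component vanishes. The last $m-j+1$ columns of the determinant then lie in the sum of the last $m-j$ eigenmodules.
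\end{proof}

\begin{lemma}\label{lemclassical}
Suppose that for each $j=1,\dots,m$ there is a gap $g(j)$ of $J$ of level $j$. Then for every $G\in A$
\[
\langle G\,\Delta_J(\ell)\rangle_J\big|_{q=0}=G\big|_{q=0,\ y_j=-\epsilon_{g(j)}}.
\]
\end{lemma}

\begin{proof}
Set $q=0$. For $F\in A$ we have
\begin{equation}\label{eqantisym}
\langle F\rangle_J=\sum_y\frac{F(y)}{\prod_j(-2y_j)\prod_{j<r}(y_j^2-y_r^2)},
\end{equation}
where $y$ runs over the signed permutations of $(\epsilon_{g_1},\dots,\epsilon_{g_m})$. Indeed, this antisymmetrization kills the relations of $R_J$ and the monomials in $y$ of degree less than $m^2$, and it equals $1$ on the top monomial.

Fix such a $y$. For each gap $g$, let $\zeta_g$ be the coordinate of $y$ which equals $\pm\epsilon_g$. The polynomial $\Psi_0=(u-t)\prod_r(u+y_r)$ vanishes at $t=\zeta_g$, $u=\pm\zeta_g$. So evaluation at $t=\zeta_g$ is a linear form on $N$. These $m$ forms give a Vandermonde matrix on the basis of $N$, and a triangular matrix on the columns of $\Delta_J(\ell)$. Dividing the two determinants, we find that $\Delta_J(\ell)$ takes at $y$ the value
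\[
\prod_{j<r}(-\zeta_{g(j)}-\zeta_{g(r)})\ \prod_j(\epsilon_{g(j)}-\zeta_{g(j)})\ \prod_{j<r}(\epsilon_{g(j)}+y_r).
\]
This is non-zero only if $y_j=-\epsilon_{g(j)}$ for all $j$. In that case it equals the denominator in \eqref{eqantisym}.
\end{proof}

\begin{theorem}[Closed formula]\label{thmclosed}
For every type $\gamma=(\ell,c)$ and every admissible $J$, the polynomial $f_\gamma(J)$ is the coefficient of $q^c=q_1^{c_1}\cdots q_m^{c_m}$ in
\[
\Big\langle\,\Delta_J(\ell)\prod_{a\in J}\big\{\Psi_{\ell(|a|)}(\epsilon_{|a|}),\ \Psi_0(\epsilon_a)\big\}\Big\rangle_J .
\]
\end{theorem}

\begin{proof}
We check that these coefficients satisfy the relations of Theorem \ref{thmrelations}. Let $\Pi_\ell(J)$ be the expression inside $\langle\ \rangle_J$. It is $A$-linear in each of its $n$ entries $\Psi_{\ell(i)}(\epsilon_i)$.

Suppose that $\ell(i)=j$ with $1\le j\le m$, and let $\ell^\pm$ be obtained by changing $\ell(i)$ to $j\pm1$. Then \eqref{eqtoda} gives
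\[
\Pi_{\ell^-}(J)-q_j\Pi_{\ell^+}(J)=(\epsilon_i+y_j)\Pi_\ell(J).
\]
Subtracting the same identity for $i'$ eliminates $y_j$. Applying $\langle\ \rangle_J$ and taking the coefficient of $q^c$ gives relation 1.

The form $\langle\ \rangle_J$ depends only on the gaps of $J$, and it commutes with $\theta_i$. Moreover $\theta_i(\Pi_\ell(\theta_iJ))$ is obtained from $\Pi_\ell(J)$ by replacing the entry $\Psi_{\ell(i)}(\epsilon_i)$ with $\Psi_{\ell(i)}(-\epsilon_i)$. So relation 2 follows from $\Psi_m(u)-\Psi_m(-u)=2u\Psi_{m+1}$.

Finally, let $\gamma$ be terminal, and let $i$ have level $0$. Then $\Pi_\ell(J)$ vanishes in $R_J$ if $i$ is a gap, by Lemma \ref{lemdetzero}. It also vanishes if $i\in J$, because the bracket is alternating. As $\#J_0\ge k$, only $J=J_0$ remains. By \eqref{eqchi}, the product of the brackets is then
\[
\prod_{-i\in J}2\epsilon_i\prod_j(\epsilon_i^2-\epsilon_{g_j}^2),
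\]
which is the product of the tangent weights at $p_J$. The gaps have levels $1,\dots,m$ in some order, so $\Delta_J(\ell)$ has degree $\binom{m+1}2+\binom m2=m^2$. Hence $\langle\Delta_J(\ell)\rangle_J$ is an integer, and it equals $1$ by Lemma \ref{lemclassical}. This is relation 3.
\end{proof}

\subsection{The Schubert classes}

Let $I$ be admissible, with gaps $g_1>\dots>g_m$, and let $\nu(i)$ be the number of gaps greater than $i$.

\begin{definition}
The type $\gamma_I=(\ell,c)$ of $I$ is given by
\[
\ell(i)=\begin{cases}\nu(i)&\text{if }-i\in I,\\ \nu(i)+1&\text{otherwise,}\end{cases}
\qquad c_j=\#\{a\in I:a>g_j\}.
\]
\end{definition}

Thus $g_j$ has level $j$, and $c_j$ counts the positive elements of $I$ of level at most $j$. For $i>0$, an element $-i\in I$ contributes $\nu(i)$ both to $\delta(\gamma_I)$ and to $\dim C_I$. An element $i\in I$ contributes $2m+1-\nu(i)$ to both. Therefore $\delta(\gamma_I)=\dim\sigma_I$.

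\begin{lemma}\label{lemimage}
We have $\pi(M(\gamma_I))\subset\sigma_I$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_I$. It is enough to show that $U\in C_I$ for the flags in a dense open subset. So we may assume that $v_{-i}\notin W_{\ell(i)-1}|_{\lambda_i}$ whenever $\ell(i)\ge1$. For $\ell(i)=m+1$ we may also assume that $W_{m-1}|_{\lambda_i}\cap K_i=0$. Indeed this fails only on $\SL(K_i)\cdot M((\gamma\dn i)\dn i)$, which has dimension at most $\delta(\gamma)-1$.

The form $\omega$ identifies $V^\#=\bigoplus_iK_i\otimes\cO(\lambda_i)$ with $V^*\otimes\cO(1)$. Define subbundles $\widehat W_0\subset\dots\subset\widehat W_{2m}$ of $V^\#$ as follows: for $j\le m$, $\widehat W_j$ is the saturation of $W_j$, and $\widehat W_{2m-j}$ is its annihilator. The residue at $\lambda_i$ maps $\widehat W_j$ onto $W_j|_{\lambda_i}\cap K_i$, and it maps $\widehat W_{2m-j}$ onto the orthogonal of this space in $K_i$.

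Put $\rho(i)=2m+1-\ell(i)$ for all $i>0$, and $\rho(-i)=\ell(i)$ if $\ell(i)\le m$. By our assumptions on the flag,
\begin{equation}\label{eqrho}
\text{the residue of $x_b$ at $\lambda_{|b|}$ vanishes on }\widehat W_r\iff r<\rho(b).
\end{equation}
Moreover, for $j\le m$,
\[
\deg\widehat W_j=\#\{i:W_j|_{\lambda_i}\cap K_i\ne0\}-c_j,\qquad\deg\widehat W_{2m-j}=2n-k-j-c_j.
\]
It follows that $\widehat W_r/\widehat W_{r-1}\cong\cO(n_r+1)$ for $1\le r\le2m$, where $n_r=\#\{a\in I:\rho(a)=r\}$.

Let $\cE_r=(\widehat W_r/(U\otimes\cO))\otimes\Omega^1_{\PP^1}$. Since $\widehat W_{2m}\otimes\Omega^1\cong\cO(-1)^{2n-k}$, the connecting map
\[
\HH^0(\cE_{2m})\to\HH^1(U\otimes\Omega^1)=U
\]
is an isomorphism. It sends a section to the sum of its residues in $\bigoplus K_i=V$. So the spaces $U_r=\HH^0(\cE_r)$ form a filtration of $U$.

The sheaf $\cE_0$ is torsion, and $U_0=\langle v_{-i}:\ell(i)=0\rangle$. For $r\ge1$ we have $\cE_r/\cE_{r-1}\cong\cO(n_r-1)$. None of these sheaves has $\HH^1$, so $U_r/U_{r-1}$ is the space of polynomials of degree less than $n_r$. By \eqref{eqrho}, $x_b$ vanishes on $U_r$ for $r<\rho(b)$. For $r=\rho(b)\in\{1,\dots,2m\}$ it induces on $U_r/U_{r-1}$ a non-zero multiple of the evaluation at $\lambda_{|b|}$.

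By Lagrange interpolation, the $x_a$ with $a\in I$ form a basis of $U^*$, and the dual basis satisfies $u_a\in U_{\rho(a)}$. So $U$ lies in the chart around $p_I$, and $\xi_{ab}=0$ whenever $\rho(b)>\rho(a)$. This inequality holds for every free pair with $b>a$:
\begin{itemize}
\item if $a<0<b$, then $\rho(a)\le m<\rho(b)$;
\item if $a<b=-g_j$, then $\rho(a)=\nu(-a)<j=\rho(b)$;
\item if $0<a<b=g_j$, then $\ell(a)>j=\ell(b)$.
\end{itemize}
Hence $U\in C_I$.
\end{proof}

\begin{theorem}\label{thmSchubert}
For every admissible $I$ we have $f_I=f_{\gamma_I}$. Hence all the localizations $f_I(J)$ are given by Theorem \ref{thmclosed}.
\end{theorem}

\begin{proof}
By Lemma \ref{lemimage} and the equality of dimensions, $f_{\gamma_I}$ is an integer multiple of $f_I$. We find the multiple by applying Theorem \ref{thmclosed} with $J=I$.

By \eqref{eqtoda}, $\{\Psi_j(u),\Psi_{j-1}(u)\}=(-1)^{j-1}q_j\cdots q_m$ for $1\le j\le m+1$. Also $\Psi_0=P\Psi_{j-1}+P'\Psi_j$ with $P,P'\in A[u]$ and $P|_{q=0}=\prod_{r<j}(u+y_r)$. So for $i>0$ of level $j$, the bracket attached to $i$ or $-i$ is
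\begin{align*}
&q_j\cdots q_m\Big(\prod_{r<j}(-\epsilon_i-y_r)+\cdots\Big)&&\text{if }i\in I,\\
&2\epsilon_i\prod_{r>j}(\epsilon_i+y_r)\prod_r(\epsilon_i-y_r)+\cdots&&\text{if }-i\in I,
\end{align*}
where the omitted terms lie in the ideal $(q_1,\dots,q_m)$. The monomials $q_j\cdots q_m$ multiply to $q^c$. By Lemma \ref{lemclassical}, $f_{\gamma_I}(I)$ is obtained by removing them, setting $q=0$ and $y_r=-\epsilon_{g_r}$, and multiplying. The result is the product of the $\epsilon_b-\epsilon_a$ over the free pairs with $b>a$. By \eqref{eqtriangular}, the multiple is $1$.
\end{proof}

\subsection{A Chevalley formula}

For $I$ admissible and $1\le i\le n$, put $\eta_i=1$ if $i\in I$, $\eta_i=-1$ if $-i\in I$, and $\eta_i=0$ if $i$ is a gap.

\begin{theorem}[Chevalley formula]\label{thmChev}
Let $I$ be admissible, of type $\gamma=(\ell,c)$. Then in $\HH_T^*(\BGr(k,2n))$
\[
(h-h(I))\,f_I=\sum_{1\le\ell(i)\le m}\Big((1+\eta_i)f_{\gamma\dn i}+(1-\eta_i)f_{\gamma\up i}\Big)+\sum_{\ell(i)=m+1}f_{\gamma\dn i}.
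\]
\end{theorem}

\begin{proof}
Let $S=\ell^{-1}(m+1)$, and suppose first that $S$ is empty. In the notation of Lemma \ref{lemh}, $e_j-1$ is the number of indices of level $j$ with $\eta_i=-1$. Exactly one index of level $j$ has $\eta_i=0$, so $2e_j-1=\sum_{\ell(i)=j}(1-\eta_i)$. By Lemma \ref{lemy},
\[
(2e_j-1)\,\mathsf y_j=\sum_{\ell(i)=j}(1-\eta_i)(D_i^\dn-D_i^\up-\epsilon_i).
\]
The indices of level $0$ have $\eta_i=-1$, and $h(I)=-\sum\eta_i\epsilon_i$. So Lemma \ref{lemh} becomes
\[
h-h(I)=\sum_{\ell(i)\ge1}\big((1+\eta_i)D_i^\dn+(1-\eta_i)D_i^\up\big).
\]
We conclude by \eqref{eqpush} and Theorem \ref{thmSchubert}, since $\HH_T^*(X)$ has no torsion.

In general $S\subset I$. Let $I'$ be obtained from $I$ by changing the sign of the elements of $S$. Its type $\gamma'$ is obtained from $\gamma$ by lowering their levels to $m$. We apply $\partial_S=\prod_{i\in S}\partial_i$ to the formula for $I'$, and use relation 2 of Theorem \ref{thmrelations}. Since $\theta_ih=h$ and $\partial_i(\epsilon_i\alpha)=\alpha-\epsilon_i\partial_i\alpha$, the left side becomes
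\[
(h-h(I))f_\gamma-\sum_{i\in S}f_{\gamma\dn i}.
\]
On the right side, an index $i\in S$ contributes $2f_{\gamma'\up i}$. This class lies in the image of $\partial_i$, so it is killed by $\partial_S$. For $i\notin S$, the classes $f_{\gamma'\dn i}$ and $f_{\gamma'\up i}$ become $f_{\gamma\dn i}$ and $f_{\gamma\up i}$.
\end{proof}

\begin{remark}
The definition of $f_\gamma$ does not use the order of the indices. If $0\le c_j-c_{j-1}<\#\ell^{-1}(j)$ for $1\le j\le m$, then $f_\gamma$ is the class of a Schubert variety for a suitable renumbering of the planes $K_i$.
\end{remark}

Following \cite{Ben}, write $(h-h(I))f_I=\sum_Ja_{I,J}f_J$ and $f_If_{I'}=\sum_JN_{I,I'}^Jf_J$.

\begin{corollary}\label{corconstants}
With the polynomials $f_K(K')$ given by Theorems \ref{thmclosed} and \ref{thmSchubert}, we have
\[
a_{I,J}=\sum_{r\ge0}\ \sum_{I\ge J_0>\dots>J_r=J}(-1)^r\,\big(h(J_0)-h(I)\big)\,\frac{f_I(J_0)}{f_{J_0}(J_0)}\prod_{s=1}^r\frac{f_{J_{s-1}}(J_s)}{f_{J_s}(J_s)}.
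\]
The same sum with $f_{I'}(J_0)$ in place of $h(J_0)-h(I)$ equals $N_{I,I'}^J$.
\end{corollary}

\begin{proof}
By \eqref{eqtriangular}, the matrix $(f_K(K'))$ is the sum of a diagonal matrix $D$ with non-zero entries and a strictly triangular matrix $B$. Its inverse is $\sum_r(-1)^rD^{-1}(BD^{-1})^r$. Apply this inverse to the localizations of the product.
\end{proof}

\subsubsection{The quantum correction}

Let $*$ be the product of the small equivariant quantum cohomology of $X$, with quantum parameter $Q$. Let $X'=\BGr(k-1,V)$ and $Y=\{(U',U)\in X'\times X:U'\subset U\}$, with projections $p:Y\to X$ and $p':Y\to X'$. The map $p$ is a $\PP^{k-1}$-bundle.

\begin{theorem}[Quantum Chevalley formula]\label{thmquantum}
For every $\alpha\in\HH_T^*(X)$ we have $h*\alpha=h\alpha+Q\,\Theta(\alpha)$, where $\Theta=p_*p'^*p'_*p^*$. Explicitly, put $J_a=J\setminus\{a\}$ and $G_a=\{\pm1,\dots,\pm n\}\setminus(J_a\cup-J_a)$. Then
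\[
\Theta(\alpha)(J)=\sum_{a\in J}\ \sum_{a'\in G_a}\frac{\alpha(J_a\cup\{a'\})}{\prod_{b\in G_a\setminus\{a'\}}(\epsilon_b-\epsilon_{a'})}\ \prod_{b\in J_a}\frac{\epsilon_b+\epsilon_{a'}}{\epsilon_b-\epsilon_a}.
\]
\end{theorem}

\begin{proof}
The explicit expression is the localization formula for $p_*$ and $p'_*$, and it does not involve the $\lambda_i$. By deformation invariance we may therefore take the pencil to be general.

Let $\Gamma_e\subset X\times X$ be the locus where $\dim(U_1\cap U_2)=k-e$. The corresponding $\GL(V)$-orbit in $\Gr(k,V)^2$ has dimension $k(2n-k)+e(2n-e)$. Inside it, $\Gamma_e$ is the zero locus of a general section of two copies of $(\wedge^2U_1+\wedge^2U_2)^*$. This last bundle is generated by $\wedge^2V^*$ and has rank $2\binom k2-\binom{k-e}2$. So $\Gamma_e$ is smooth of dimension $\dim X+e(2m+1)$.

By the divisor axiom, the coefficient of $Q^d$ in $h*\alpha$ is $d$ times the image of $\alpha$ under the correspondence $\mathrm{ev}_*[\overline M_{0,2}(X,d)]^{\mathrm{vir}}$. This class has dimension $\dim X+d(2m+2)-1$. The subspaces on a rational curve of degree $e$ have a common subspace of dimension at least $k-e$ \cite{Buch}. Applying this to each component of a stable map, we see that the class is supported on $\bigcup_{e\le d}\Gamma_e$. For $d\ge2$ it therefore vanishes for dimension reasons.

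For $d=1$, the line through a pair of points in $\Gamma_1$ lies in $X$. So $\mathrm{ev}$ is an isomorphism over $\Gamma_1$, and the class is $[\overline\Gamma_1]$. The fibre product $Y\times_{X'}Y$ is also isomorphic to $\Gamma_1$ away from the diagonal $\Gamma_0$, and its expected dimension is $\dim\Gamma_1>\dim\Gamma_0$. Hence the correspondence which defines $\Theta$ is $[\overline\Gamma_1]$ as well.
\end{proof}

\subsection{Examples}

When $m=1$, we write $[\ell(n)\cdots\ell(1);c_1]$ for $f_\gamma$.

\begin{example}[$\BGr(2,6)$]
We have $f_{(3,-1)}=[111;1]$, and Theorem \ref{thmChev} gives
\begin{align*}
(h-h(3,-1))f_{(3,-1)}&=2[011;1]+[101;1]+[121;0]+2[112;0]\\
&=2f_{(2,-3)}+f_{(3,-2)}+f_{(2,-1)}+2f_{(1,-2)},
\end{align*}
as in \cite{Ben}. For $J=(-1,-2)$, the ring $R_J$ is defined by $y^2=\epsilon_3^2+q$, and $\langle a+by\rangle_J=-b$. By Theorem \ref{thmclosed}, $f_{(3,-1)}(J)$ is the coefficient of $q$ in
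\[
\big\langle(\epsilon_3-y)\,(2\epsilon_1(\epsilon_1-y)+q)\,(2\epsilon_2(\epsilon_2-y)+q)\big\rangle_J,
\]
which is $2(\epsilon_1+\epsilon_2)(\epsilon_1+\epsilon_2+\epsilon_3)$. This agrees with Porteous' formula for the locus of planes meeting $\langle v_{-1},v_{-2},v_{-3}\rangle$.
\end{example}

For planes, every $a_{I,J}$ is $0$, $1$, $2$ or a linear form \cite[Section 3.3]{Ben}. This is special to $k=2$.

\begin{proposition}\label{propneg}
\leavevmode
\begin{enumerate}
\item In $\BGr(3,8)$, for $I=(4,3,-2)$,
\[
(h-h(I))f_I=f_{(2,1,-3)}+f_{(4,1,-3)}-f_{(3,1,-2)}+(\epsilon_2-\epsilon_3)f_{(4,1,-2)}.
\]
\item In $\BGr(n-1,2n)$, for $I=(n,-2,\dots,-n+1)$ and $J=(1,-2,\dots,-n+1)$, we have $a_{I,J}=\prod_{i=2}^{n-1}(\epsilon_i-\epsilon_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $f_I=[1101;2]$. The terms $f_{\gamma\dn i}$ of Theorem \ref{thmChev} have dimension $5$ and are supported on a $\PP^3$, so they vanish. What remains is $[1102;1]$. Relation 1 of Theorem \ref{thmrelations}, applied to $[1112;1]$ with $i=2$ and $i'=3$, gives
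\[
[1102;1]=[1122;0]+[1012;1]-[1212;0]+(\epsilon_2-\epsilon_3)[1112;1].
\]
These are the four Schubert classes of the statement.

In the second case $f_I=[10\cdots01;1]$. The terms $f_{\gamma\dn i}$ vanish by relation 3, and $[10\cdots02;0]$ remains. When $c=0$, relation 1 reads $f_{\gamma\dn i}=(\epsilon_i-\epsilon_n)f_\gamma+f_{\gamma\dn n}$. The class $f_{\gamma\dn n}$ vanishes at $p_K$ unless $-n\in K$, so by \eqref{eqtriangular} its Schubert expansion does not involve $f_J$. Using this for $i=2,\dots,n-1$, we reach $[1\cdots12;0]=f_J$ with the stated coefficient.
\end{proof}

For planes, $f_I$ is the only class of its degree which vanishes at the fixed points outside $\sigma_I$ and restricts to the product of the normal weights at each smooth fixed point of $\sigma_I$ \cite[Section 3.2]{Ben}. This does not extend to larger $k$ either, which explains why a different characterization, such as Theorem \ref{thmrelations}, is needed.

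\begin{proposition}\label{propnonunique}
In $\BGr(3,10)$, let $I=(5,-2,-3)$ and $J=(1,-2,-3)$. Then $\dim\sigma_I=\dim\sigma_J=7$, and every fixed point of $\sigma_J$ is a singular point of $\sigma_I$. Hence $f_I+f_J$ also satisfies the above conditions for $\sigma_I$.
\end{proposition}

\begin{proof}
The dimensions are obtained by counting free pairs. Let $F=\langle v_{-2},\dots,v_{-5}\rangle$. Every $U\in\sigma_J$ satisfies $U\subset F+K_1$ and $\dim(U\cap F)\ge2$. So the fixed points of $\sigma_J$ have the form $(-a,-b,-c)$ or $(\pm1,-a,-b)$, where $\{a,b,c,d\}=\{2,3,4,5\}$.

Let $\Lambda$ act on $K_i$ as $\lambda_i$, and let $\perp$ refer to $\omega_1$. Take $v\in F$ with at least three non-zero coordinates, and put $C=\langle v,\Lambda v,\Lambda^2v\rangle$. Every three-dimensional $U$ with $\langle v,\Lambda v\rangle\subset U\subset C^\perp$ lies in $X$. As $v$ varies, these spaces form an irreducible family whose general member is in $C_I$. So they all lie in $\sigma_I$.

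A general plane in $C=\langle v_{-a},v_{-b},v_{-c}\rangle$ has the form $\langle v,\Lambda v\rangle$. Hence $\sigma_I$ contains every $U\subset C^\perp=C+K_d+K_1$ with $\dim(U\cap C)\ge2$.

It follows that $\sigma_I$ contains $12$ invariant lines through $p_{(-a,-b,-c)}$: move one basis vector towards $v_{\pm d}$ or $v_{\pm1}$. It also contains $9$ invariant lines through $p_{(\pm1,-a,-b)}$: move $v_{-a}$ or $v_{-b}$ towards $v_{-c}$ or $v_{-d}$, or move $v_{\pm1}$ towards $v_{\mp1}$, $v_{c}$, $v_{-c}$, $v_{d}$ or $v_{-d}$. In both cases the lines have distinct weights, so the tangent space of $\sigma_I$ has dimension greater than $7$.
\end{proof}

\end{document}
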